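# Noncommutative clusters on surfaces: matrix points, ordinary mutations, and total positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The purpose of this paper is to show that noncommutative cluster structures on surface groups become ordinary cluster structures on matrices of every size. To any collection of nonseparating simple closed curves on a once-punctured surface and any $N$ we attach a quiver, in such a way that each noncommutative mutation of rank $N$ local systems is a sequence of ordinary mutations. It follows that, in every seed, the characteristic polynomial of a noncommutative cluster variable is an ordinary $F$-polynomial. For odd $N$, all minors of the variable are Laurent polynomials with nonnegative coefficients.

**Contents**

1. Introduction and main results
2. Notation and basic results on seeds and local systems
3. Toda seeds and the vectors of curves
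4. Proofs of main results

## 1. Introduction and main results

Noncommutative cluster theory has grown out of examples, notably Kontsevich's rank two recursions [Ko, BR1, LS1] and noncommutative marked surfaces [BR2, BHR]. Berenstein, Huang and Retakh [BHR] propose axioms for a general theory, in which clusters are copies of an almost free group and Laurent expansions are expected to be positive. The principle of Kontsevich and Rosenberg [KR] suggests a test for such a theory: a noncommutative cluster structure should induce an ordinary one on its $N\times N$ matrix points, for every $N$. We prove that this holds for the cluster structures defined by curves on surfaces, and deduce a positivity theorem valid in all seeds.

### 1.1. Noncommutative mutations

Let $S$ be an oriented surface. Each crossing of an oriented curve $\gamma$ with an oriented curve $C$ has a sign, and $\langle\gamma,C\rangle$ denotes the sum of these signs. We say that $\gamma$ *crosses $C$ positively* if, after an isotopy, no crossing is negative. We write $\overline C$ for $C$ reversed.

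Let $C$ be simple and closed, and let $f(t)$ be a function. The substitution $\mathrm{tw}_C^f$ inserts the factor $f(C)^{\pm1}$ into a path at each crossing with $C$ of sign $\pm1$. Here $C$ is read as a loop based at the crossing. On local systems, $\mathrm{tw}_C^f$ cuts along $C$ and reglues by $f$ of the holonomy.

The choice $f=t$ gives the Dehn twist $\tau_C$. The choice $f=(1+t)^{-1}$ gives the *noncommutative mutation* $\Psi_C$. Since $\Psi_{\overline C}=\mathrm{tw}_C^{1+t^{-1}}$, we have
$$\Psi_{\overline C}\circ\Psi_C=\tau_C^{-1}.\tag{1.1}$$
Thus Dehn twists play the role of the cluster braid generators of [BHR]. The following notion of mutation is due to Shende, Treumann and Williams [STW].

**Definition 1.1.** A *curve seed* is a tuple $\mathbf C=(C_1,\dots,C_n)$ of isotopy classes of oriented simple closed curves, each nonzero in homology. An index $k$ is *admissible* if every $C_i$ crosses $C_k$ or $\overline C_k$ positively. In this case $\mu_k\mathbf C$ consists of the curves
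$$C_i'=\begin{cases}\overline C_k&\text{if } i=k,\\ \tau_{C_k}(C_i)&\text{if }\langle C_i,C_k\rangle>0,\\ C_i&\text{otherwise.}\end{cases}$$

Consider a sequence of admissible mutations leading from $\mathbf C$ to $\mathbf C'$, performed at curves $D_1,\dots,D_l$. Put $\Phi=\Psi_{D_l}\circ\cdots\circ\Psi_{D_1}$. A simple arc or simple closed curve $p$ is *dominant* for $\mathbf C'$ if it crosses every curve of $\mathbf C'$ positively. The corresponding *noncommutative cluster variable* $x_p$ is the rational expression in paths determined by
$$\rho(x_p)=(\Phi\rho)(p)$$
for generic local systems $\rho$.

**Example 1.2.**

(a) If $p=p_1p_2$ crosses $C$ once, negatively, then one mutation gives $x_p=p_1p_2+p_1Cp_2$. Up to sign conventions, the Ptolemy relations of [BR2] have this form on a ramified double cover of the marked surface; see [GK, KiR].

(b) On the once-punctured torus every sequence of mutations is admissible. Up to an automorphism of the free group, $\Psi_C$ is Kontsevich's map $(x,y)\mapsto(xyx^{-1},(1+y)x^{-1})$.

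(c) Every sequence of mutations is admissible for the curves of a plabic fence [CG].

### 1.2. Matrix points of noncommutative clusters

Let $S$ have genus $g\ge1$ and one puncture, and let $N\ge2$. Let $\mathcal X_N$ be the Poisson manifold of positive framed local systems of rank $N$ (Section 2.2), and let $g_\gamma$ be the holonomy of a closed curve $\gamma$.

An ordinary *seed* on $\mathcal X_N$ is a system of log-canonical coordinates together with a finite family of monomials $z^{e_i}$ in them (Section 2.1). The brackets of the $e_i$ form its exchange matrix. The seeds of the Fock–Goncharov cluster structure will be called *standard*. They have $(2g-1)(N^2-1)$ vectors $e_i$.

In Section 3 we attach a vector $e_C$ to each nonseparating oriented simple closed curve $C$, in each standard seed. The monomial $z^{e_C}$ turns out to be the lowest monomial of $\operatorname{tr}g_C$ (Remark 4.1). Denote by $\Sigma_N(\mathbf C)$ a standard seed enlarged by $e_{C_1},\dots,e_{C_n}$.

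**Theorem 1.3.** *For every curve seed $\mathbf C$ and every $N\geq 2$ one has:*

*(a) $\Sigma_N(\mathbf C)$ is a seed with a skew-symmetric integer exchange matrix. Its mutation class does not depend on the standard seed chosen.*

*(b) If $k$ is admissible, then $\Psi_{C_k}^*\Sigma_N(\mu_k\mathbf C)$ is mutation equivalent to $\Sigma_N(\mathbf C)$, up to relabeling. For a suitable standard seed, $2N-1$ mutations suffice.*

We prove Theorem 1.3 in Section 4.4.

The nonabelian charts of [STW] form only a partial atlas, because an index may fail to be admissible. Theorem 1.3 places the charts reached by admissible mutations in a single ordinary cluster structure, in which mutation is never obstructed.

For a single curve, the main ingredients are known. Schrader and Shapiro reduced the cluster structure near a curve to that of the Coxeter–Toda system, whose cluster structure comes from [GSV]. They also factored the Baxter operator of that system into $2N-1$ mutations [SS1, SS2]. We give direct proofs of the classical statements that we need. Recording a loop by an extra vertex is an idea from [CN], and regarding a vector of a seed as a divisor at infinity is an idea from [GHK].

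The new point is that any number of mutually crossing curves can be added at once. The Baxter sequence of one curve then acts on the vertices of the others exactly by Definition 1.1.

### 1.3. Total positivity

**Theorem 1.4.** *Let $\mathbf C'$ be obtained from $\mathbf C$ by admissible mutations, and let $p$ be a nonseparating simple closed curve dominant for $\mathbf C'$. Let $\Sigma$ be any seed mutation equivalent to $\Sigma_N(\mathbf C)$, with vectors $e_i$. Then there is a vector $e$ such that*
$$\det(1+u\,g_p)\circ\Phi=F\big((z^{e_i})_i,\;u\,z^{e}\big),$$
*where $F$ is the $F$-polynomial of an ordinary cluster variable for $\Sigma$ enlarged by $e$. In particular, every $\operatorname{tr}(\Lambda^jg_p)\circ\Phi$ is a finite sum of monomials of $\Sigma$ with nonnegative integer coefficients.*

For arcs this becomes a statement about all minors. Let $S_0$ be a triangulated compact connected oriented surface. We require all marked points to be on the boundary, with at least one on each boundary component.

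For odd $N$, the Fock–Goncharov construction gives a rank $N$ local system $\rho$ on $S_0$, with bases at the boundary edges. It depends on the interior Fock–Goncharov coordinates $X_i$ and on one scalar weight for each interior edge.

**Theorem 1.5.** *Let $\mathbf C'$ be obtained by admissible mutations from a curve seed $\mathbf C$ on $S_0$. Let $p$ be a simple arc joining two distinct boundary edges and dominant for $\mathbf C'$. Then, for every odd $N\geq 3$, each minor of the matrix $\rho(x_p)$ is a Laurent polynomial with nonnegative coefficients in the $X_i^{1/N}$ and the weights.*

We prove Theorems 1.4 and 1.5 in Sections 4.5 and 4.6. Neither theorem assumes anything about the quiver of $\mathbf C$ or about the mutation sequence beyond admissibility.

**Remark 1.6.** The positivity expected in [BHR] says that $x_p$ is a nonnegative combination of paths. It is known in rank two [LS1] and for marked surfaces [BR2, BHR]. We do not prove it for general seeds. It would imply the case of $1\times1$ minors in Theorem 1.5. It does not by itself give the larger minors, since a sum of totally positive matrices need not be totally positive. We also treat only the exchange polynomial $1+t$.

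## 2. Notation and basic results on seeds and local systems

### 2.1. Charts, seeds and rays

Let $\mathcal X$ be a Poisson manifold. The flow of a Hamiltonian $H$ is given by $\dot G=\{G,H\}$.

A *chart* is a vector space $V$ of smooth functions such that $\mathcal X\to V^*$ is a diffeomorphism and all brackets $\langle m,m'\rangle:=\{m,m'\}$, for $m,m'\in V$, are constant. We write $z^m=\exp m$ and $[b]_+=\max(b,0)$.

For $c\in V$, let $\psi_c$ be the time-one flow of $\mathrm{Li}_2(-z^c)$, so that
$$\psi_c^*m=m-\langle m,c\rangle\log(1+z^c)\qquad(m\in V).$$
The *step at $c$* leads from $V$ to the chart $\psi_c^*V$. It *transports* $e\in V$ to
$$\psi_c^*\big(e+[\langle e,c\rangle]_+c\big).$$
A direct substitution shows that the step at $-c$ leads back to $V$ and inverts the transport.

A *seed* is a chart with a finite family of vectors $e_i$ such that all $\langle e_i,e_j\rangle$ are integers. The vectors need not be linearly independent. The *mutation at $e_k$* performs the step at $e_k$, transports every $e_i$ with $i\ne k$, and replaces $e_k$ by $-e_k$. The functions $y_i=z^{e_i}$ then undergo the $Y$-seed mutation of [FZ], with $b_{ij}=\langle e_j,e_i\rangle$.

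**Lemma 2.1.** *Let $(V',(e_i'))$ be obtained from $(V,(e_i))$ by mutations. Let $m'\in V'$ have integer brackets with all $e_i'$. Then there is $m\in V$ with*
$$z^{m'}=z^m\prod_iF_i\big((z^{e_j})_j\big)^{\langle m',e_i'\rangle},$$
*where the $F_i$ are the $F$-polynomials of the second seed with respect to the first. They have nonnegative integer coefficients and constant term $1$.*

*Proof.* Adjoin $m'$ to the second seed as a vector at which we never mutate, and carry it back to the first seed. The formula is then [FZ, Proposition 3.13]. Nonnegativity is proved in [LS2] and [GHKK], and the constant term is computed in [DWZ]. $\square$

For $e\in V$, a path $x(s)$, $s\ge0$, is an *$e$-ray* if
$$m(x(s))=-s\langle m,e\rangle+O(1)\quad\text{for all } m\in V.$$
For instance, each flow line of $-e$ is an $e$-ray.

**Lemma 2.2.**

*(a) If a step transports $e$ to $e'$, then every $e$-ray is an $e'$-ray, and $e'-e$ tends to $0$ along it.*

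*(b) If two sequences of steps lead from $V$ to the same chart $V'$, then they define the same transport.*

*(c) A finite positive combination of monomials $z^m$ is bounded on an $e$-ray if and only if $\langle m,e\rangle\ge0$ for all its exponents $m$.*

*Proof.* (a) Let the step be at $c$, and put $b=\langle e,c\rangle$. Along the ray, $c=sb+O(1)$, so $\log(1+z^c)=s[b]_++O(1)$. Hence
$$\psi_c^*m=-s\langle m,e+[b]_+c\rangle+O(1).$$
Moreover, $e'-e=[b]_+c-b\log(1+z^c)$. This vanishes if $b=0$, and tends to $0$ for either sign of $b$.

(b) Let $e',e''\in V'$ be the two transports of $e$. Take the flow line of $-e$ through an arbitrary point $x$. By (a), it is both an $e'$-ray and an $e''$-ray. So $e'-e''$ has zero bracket with all of $V'$, and is therefore constant on the flow line. It also tends to $0$ there, so it vanishes at $x$.

(c) A positive combination is bounded exactly when each of its terms is. $\square$

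### 2.2. Positive local systems

Let $S$ be once-punctured. Let $\mathcal X^+$ be the space of positive framed $PGL_N(\mathbb R)$-local systems on $S$ from [FG1]. Put
$$\mathcal X_N=\mathcal X^+\times\operatorname{Hom}(H_1(S;\mathbb Z),\mathbb R_{>0}).$$
Write $\chi$ for the second component, and $[\gamma]=\log\chi(\gamma)$.

The holonomy of a nontrivial nonperipheral closed curve $\gamma$ has a unique lift with determinant $1$ and positive eigenvalues, and these eigenvalues are distinct [FG1]. We let $g_\gamma$ be this lift multiplied by $\chi(\gamma)$. For odd $N$, it is the holonomy of a $GL_N(\mathbb R)$-local system.

For every $N$, the twist by $f(g_C)$ acts projectively on the first component and by $(\det f(g_C))^{1/N}$ on the second. It does not change the framing.

Let $U_i$ and $L_i$ be the identity matrix with an extra $1$ in position $(i,i+1)$ and $(i+1,i)$ respectively. Let $H_i(X)$ be the diagonal matrix whose first $i$ entries are $X$ and whose other entries are $1$. We use the following facts.

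**(F1)** [FG1, §§9–10] An ideal triangulation gives global coordinates $X_i>0$ on $\mathcal X^+$. They are rational functions of the flags at the vertices of adjacent triangles. Their quiver is obtained by cutting each triangle into $N^2$ cyclically oriented small triangles, omitting the corners and the arrows along the edges of the triangulation. The brackets of the $\log X_i$ are given by this quiver, and a flip is a sequence of mutations.

**(F2)** [FG1, §9] Projectively, the holonomy of a curve that does not backtrack is a product of the following factors.

- Each crossed edge contributes $\prod_iH_i(X)$, taken over its $N-1$ coordinates.
- Each triangle contributes a reduced word for the longest permutation, in the $U_i$ for one direction of turning and in the $L_i$ for the other. The interior coordinates of the triangle stand, as factors $H_i(X)$, between consecutive letters of index $i$.

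**(F3)** Put $\{[\gamma],[\gamma']\}=\frac1N\langle\gamma,\gamma'\rangle$, and let these functions commute with the $X_i$. The resulting bracket is Goldman's bracket for $GL_N$ and the trace form; see [Ni, Su] for the $PGL_N$ part. We choose the orientation convention in (F1) so that the signs agree.

By [Go], the eigenvalues $\lambda_j$ of $g_C$ then Poisson commute, for $C$ simple. The time-$s$ flow of $h(\log\lambda_1,\dots,\log\lambda_N)$ is the twist along $C$ by the operator acting on the $j$-th eigenline by $\exp(s\,\partial_jh)$.

These flows are complete. Indeed, by (F2) each $\operatorname{tr}\Lambda^jg_C$ is a positive sum of monomials, so its logarithm has bounded differential, and the eigenvalues are conserved. In particular, $\Psi_C$ is a Poisson diffeomorphism of $\mathcal X_N$.

A triangulation defines a seed. Its chart is spanned by the $\log X_i$ and the $[\gamma]$, and its vectors are the $\log X_i$. The seeds obtained from it by mutations, and their charts, are called *standard*. By (F1), this class does not depend on the triangulation and is preserved by mapping classes.

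### 2.3. Cyclic words

Consider a cyclic word in the letters $U_i,L_i$, $1\le i<N$, in which each letter occurs. A *face of level $i$* is an interval between two cyclically consecutive letters of index $i$. Assign a variable $X$ to each face, and insert $H_i(X)$ anywhere in that face. The product is a well-defined conjugacy class in $PGL_N$.

The faces carry a skew form, which is a sum of contributions of the letters. Put $\eta=-1$ for a letter $U_i$ and $\eta=1$ for a letter $L_i$. Let $l$ and $r$ be the faces of level $i$ to its left and right. The letter contributes
$$\langle l,r\rangle=\eta,\qquad \langle r,m\rangle=\langle m,l\rangle=\eta/2,\tag{2.1}$$
where $m$ runs over the faces of levels $i\pm1$ containing the letter.

By [FG2, §3], the following moves preserve the conjugacy class of the product and are compatible with the forms.

- **(M1)** Exchange adjacent letters $U_i,L_j$ with $i\neq j$, or adjacent letters of the same kind with $|i-j|>1$. The variables do not change.
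- **(M2)** Replace $U_iL_i$ by $L_iU_i$, or conversely.
- **(M3)** Apply a braid move to three letters of the same kind.
- **(M4)** Replace $U_iU_i$ by $U_i$, or $L_iL_i$ by $L_i$.

In (M2)–(M4), the variables change by the mutation at the enclosed face. In (M4), the mutated vertex ceases to be a face. For example,
$$U_iH_i(X)U_i=H_i(1+X)\,U_i\,H_i\big((1+X^{-1})^{-1}\big).$$

These statements are made in [FG2] for linear words. They survive closing up the word. Indeed, each level contains letters of both kinds, so two faces having brackets of opposite signs with the mutated face are never identified.

## 3. Toda seeds and the vectors of curves

From now on $r=2N-1$, and $C,D$ denote nonseparating oriented simple closed curves on $S$.

**Proposition 3.1.** *For every $C$ there are a standard seed and linearly independent vectors $c_1,\dots,c_r$ in its chart with the following properties.*

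*(a) The differences $c_2-c_1,\dots,c_r-c_{r-1}$ are vectors of the seed.*

*(b) $\langle c_{j+1},c_j\rangle=1$, and $\langle c_i,c_j\rangle=0$ if $|i-j|>1$.*

*(c) $\det(1+ug_C)=Q_r$, where*
$$Q_{-1}=Q_0=1,\qquad Q_j=Q_{j-1}+u\,z^{c_j}Q_{j-2}.$$
*In particular, $\operatorname{tr}g_C=\sum_jz^{c_j}$.*

*(d) Every other vector $e$ of the seed satisfies $\langle c_j,e\rangle\ge0$ for all $j$.*

We call such a seed a *Toda seed* for $C$.

**Proposition 3.2.** *In a Toda seed for $C$ one has $\Psi_C=\psi_{c_r}\circ\cdots\circ\psi_{c_1}$.*

Let $\lambda_C$ be the smallest eigenvalue of $g_C$. Let $x_C(s)$ be the flow line of $-\log\lambda_C$ starting at $x$. By (F3), it is the twist along $C$ by
$$1+(e^{-s}-1)P,\tag{3.1}$$
where $P$ is the spectral projector onto the $\lambda_C$-eigenline.

**Definition 3.3.** A vector $e$ in a chart *represents $C$* if, for all $x$ in some nonempty open set, $x_C(s)$ is an $e$-ray and $e(x_C(s))\to\log\lambda_C(x)$.

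**Proposition 3.4.**

*(a) Every standard chart contains exactly one vector $e_C$ representing $C$. These vectors are compatible with transport and with mapping classes.*

*(b) In a Toda seed for $C$ one has $e_C=c_1$ and $e_{\overline C}=-c_r$.*

*(c) The brackets of $e_C$ with the vectors of a standard seed, and with any $e_D$, are integers.*

*(d) If $C$ crosses $D$ positively, then $\langle c_j,e_D\rangle\ge0$ for all $j$ in a Toda seed for $C$.*

We prove Propositions 3.1, 3.2 and 3.4 in Sections 4.1–4.3.

**Example 3.5.** Let $S$ be the once-punctured torus and $N=2$. A triangulation has logarithmic coordinates $x,y,w$ with
$$\langle y,x\rangle=\langle x,w\rangle=\langle w,y\rangle=2.$$
Let $C$ cross the edges $x,y$, and let $D$ cross the edges $w,x$, oriented so that $\langle D,C\rangle=1$. Then
$$c_1=[C]-\tfrac12(x+y),\qquad c_2=c_1+x,\qquad c_3=c_2+y,\qquad e_D=[D]-\tfrac12(w+x).$$
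The brackets $\langle e_D,c_j\rangle$ are $0,1,1$. The steps at $c_1,c_2,c_3$ therefore replace $e_D$ by
$$e_D+c_2=[D]+[C]-\tfrac12(y+w),$$
which is the vector of $\tau_CD$.

## 4. Proofs of main results

### 4.1. Proof of Proposition 3.1

Since $C$ is nonseparating, there is a triangulation in which two triangles form an annulus with core $C$. The curve turns once to the left and once to the right.

By (F1) and (F2), the coordinates inside these triangles and on the two crossed edges are the faces of a cyclic word. Their brackets are given by (2.1), and the product of the word is the projective holonomy of $C$. Call these vectors *active*. We shall apply the moves (M1)–(M4) while preserving the following property.

$(*)$ *For every inactive vector $e$, the function $\operatorname{tr}g_C$ is bounded on $e$-rays.*

The trace is a positive sum of monomials at each stage. By Lemma 2.2(c), it is enough to check $(*)$ on a flow line of $-e$.

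**The inactive vectors.** Initially, an inactive vector either has zero bracket with all faces or lies on the third side of one of the two triangles. In the latter case it forms an oriented 3-cycle with the two faces adjacent to one letter, so
$$\langle l,e\rangle=-\eta,\qquad\langle r,e\rangle=\eta.\tag{4.1}$$
Here $l$ and $r$ denote faces, as in (2.1). If the two third sides coincide, two such contributions add.

The flow of $-e$ conjugates that letter by $H_i(e^{s\eta})$, which multiplies its off-diagonal entry by $e^{-s}$. It fixes $\chi(C)$. So $(*)$ holds initially.

Mutations at active vectors preserve $(*)$, by Lemma 2.2(a). The vector made inactive by (M4) satisfies (4.1) with respect to the merged letter, and has zero bracket with the other faces. So it satisfies $(*)$ as well.

**Reduction of the word.** By (M1) and (M2), letters of one kind can pass through letters of the other kind. We may therefore simplify and rotate the two subwords independently.

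Suppose that the cyclic $L$-word is $vL_{j+1}\cdots L_{N-1}$, where $v$ is a word in $L_1,\dots,L_j$ containing each of these letters. Initially $j=N-1$. Commutations, braid moves and (M4) turn $v$ into a reduced word in which $L_j$ occurs once, say $v'L_jv''$. Commute $v''$ to the right end and rotate it to the front. The word becomes $v''v'L_j\cdots L_{N-1}$.

By induction we reach $L_1\cdots L_{N-1}$. The mirror argument applies to the $U$-word. We thus arrive at the cyclic word
$$L_1\cdots L_{N-1}\,U_{N-1}\cdots U_1.$$

**The holonomy.** Let $\alpha_i$ be the vector of the face between $L_i$ and $U_i$, and let $\beta_i$ be that of the other face of level $i$. Then
$$g_C=z^{c_1}\,L\,A\,L^{T}B,\qquad c_1:=[C]-\frac1N\sum_ii(\alpha_i+\beta_i).$$
Here $L$ is lower bidiagonal with all its bidiagonal entries equal to $1$. The matrices $A,B$ are diagonal, with entries $A_j=\prod_{i\ge j}z^{\alpha_i}$ and $B_j=\prod_{i\ge j}z^{\beta_i}$.

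Define $c_2,\dots,c_r$ by adding successively
$$\alpha_{N-1},\ \beta_{N-1},\ \alpha_{N-2},\ \beta_{N-2},\ \dots,\ \alpha_1,\ \beta_1.$$
This gives (a). The $c_j$ are linearly independent because $[C]\neq0$.

The monomials $z^{c_j-c_1}$ are $A_NB_N,\ A_{N-1}B_N,\ A_{N-1}B_{N-1},\dots$. They are the weights of consecutive edges of the path with vertices $A_N,B_N,A_{N-1},B_{N-1},\dots,B_1$. A minor of $L$ is $1$ if the corresponding vertices admit a perfect matching in this path, and is $0$ otherwise. By the Cauchy–Binet formula,
$$\det(1+ug_C)=\sum_J\prod_{j\in J}uz^{c_j},$$
where $J\subset\{1,\dots,r\}$ runs over the subsets with no two consecutive elements. This is (c). Together with $(*)$ and Lemma 2.2(c), it also gives (d).

**The brackets.** By (2.1), the nonzero brackets of faces are, up to skew-symmetry,
$$\langle\beta_i,\alpha_i\rangle=\langle\alpha_{i-1},\beta_i\rangle=2,\qquad\langle\alpha_i,\alpha_{i-1}\rangle=\langle\beta_i,\beta_{i-1}\rangle=1.$$
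Hence $\langle\alpha_i+\beta_i,\alpha_k\rangle=-\langle\alpha_i+\beta_i,\beta_k\rangle$ is the $(i,k)$ entry of the Cartan matrix of type $A_{N-1}$. It follows that
$$\langle c_1,\alpha_{N-1}\rangle=-1,\qquad\langle c_1,\beta_{N-1}\rangle=1,$$
and that $c_1$ has zero bracket with the other faces. These are exactly the values that the form in (b) takes on the basis $c_1,\ c_2-c_1,\dots,c_r-c_{r-1}$. This proves (b). $\square$

### 4.2. Proof of Proposition 3.2

For $u\ge0$, let $\psi_j$ be the time-one flow of $\mathrm{Li}_2(-uz^{c_j})$, and put $B_u=\psi_r\circ\cdots\circ\psi_1$. Set
$$\widetilde w_j=z^{c_j}\circ\psi_{j-1}\circ\cdots\circ\psi_1.$$
By Proposition 3.1(b), $\widetilde w_j=z^{c_j}/(1+u\widetilde w_{j-1})$ for $j>1$. By induction, $1+u\widetilde w_j=Q_j/Q_{j-1}$, and so
$$\prod_j(1+u\widetilde w_j)=\det(1+ug_C).\tag{4.2}$$

For any function $G$ we have
$$u\,\partial_u(G\circ\psi_j)=\{G\circ\psi_j,-\log(1+uz^{c_j})\}.$$
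The maps $\psi_j$ are Poisson. The chain rule and (4.2) therefore show that $G_u=G\circ B_u$ satisfies
$$\partial_uG_u=\{G_u,K_u\},\qquad K_u=-u^{-1}\log\det(1+ug_C),\qquad G_0=G.\tag{4.3}$$

On the other hand, by (F3), the twist along $C$ by $(1+ut)^{-1}$ is the time-one flow of $\sum_j\mathrm{Li}_2(-u\lambda_j)$. These Hamiltonians commute for different $u$, and their derivative in $u$ is $K_u$. So the pullback of $G$ under this twist also satisfies (4.3).

A solution of (4.3) is constant along the complete time-dependent flow of $-K_u$, and is therefore unique. Taking $u=1$ proves the proposition. $\square$

### 4.3. Proof of Proposition 3.4

**Existence, and part (b).** Work in a Toda seed for $C$, and put $w_j=z^{c_j}$. At $w_2=0$, the polynomial $Q_r$ factors as $1+uw_1$ times a polynomial depending only on $w_3,\dots,w_r$.

Choose a point with $w_2=0$ and all other $w_j>0$, at which $w_1$ is smaller than the absolute values of the other eigenvalues. By the implicit function theorem, near this point
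$$\log\lambda_C=\log w_1+w_2\,h(w_1,\dots,w_r)$$
with $h$ analytic. While the flow of $-\log\lambda_C$ remains in this neighborhood,
$$\frac{d}{ds}m=-\langle m,c_1\rangle+O(w_2)\qquad(m\in V).$$

We have $\langle c_2,c_1\rangle=1$, and $\langle c_j,c_1\rangle=0$ for $j\ne2$. So if $w_2$ is initially small, it decays exponentially, and the other $c_j$ change by an amount of the order of its initial value. The flow therefore remains in the neighborhood forever. It is a $c_1$-ray, and $w_1\to\lambda_C$. Thus $c_1$ represents $C$.

The same argument applies near $w_{r-1}=0$, with $w_r$ the largest eigenvalue. Now $-\log\lambda_{\overline C}=\log w_r+O(w_{r-1})$ and $\langle c_{r-1},c_r\rangle=-1$. It shows that $-c_r$ represents $\overline C$.

By Lemma 2.2(a), transport preserves the property of representing a curve. This gives existence in every standard chart.

**Uniqueness.** It suffices to consider the chart of a triangulation. The projector in (3.1) depends analytically on $x$. By (F1), each $X_i(x_C(s))$ is then a quotient of polynomials in $e^s$ with coefficients analytic in $x$. So, for $x$ outside a proper analytic subset $Z$,
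$$X_i(x_C(s))\sim\kappa_i(x)e^{-n_is}.$$
Here the $n_i$ are integers independent of $x$, and the $\kappa_i$ are quotients of analytic functions. Also, $[\gamma]$ changes along the flow by $-s\langle\gamma,C\rangle/N$.

If $e$ represents $C$, then
$$\langle\log X_i,e\rangle=n_i,\qquad\langle[\gamma],e\rangle=\langle\gamma,C\rangle/N.\tag{4.4}$$
Hence $\ell_e(x)=\lim_{s\to\infty}e(x_C(s))$ exists for all $x\notin Z$. It is a linear combination of the $\log\kappa_i$ and the $[\gamma]$. The form $d\ell_e-d\log\lambda_C$ has coefficients that are quotients of analytic functions, and it vanishes on an open set. So it vanishes everywhere outside $Z$.

Suppose that $\widetilde e$ also represents $C$. By (4.4), $e-\widetilde e$ has zero bracket with everything, so it is constant along the flow. It therefore equals $\ell_e-\ell_{\widetilde e}$, whose differential is zero. As $e-\widetilde e$ is a linear function, $e=\widetilde e$.

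Definition 3.3 is invariant under mapping classes, so (a) follows.

**Parts (c) and (d).** By (4.4), $e_C$ has integer brackets with the vectors of a triangulation seed. This persists under mutations.

Now work in a Toda seed for $C$, and choose $x$ such that $x_D(s)$ is an $e_D$-ray. Along it, $g_C$ is a product of constant matrices and of one factor
$$\big(1+(e^{-s}-1)P\big)^{\pm1}$$
for each crossing of $C$ with $D$. The projectors $P$ are constant, and the exponent is the sign of the crossing.

Thus $\operatorname{tr}g_C=\sum_jz^{c_j}$ is a Laurent polynomial in $e^s$, and $\min_j\langle c_j,e_D\rangle$ is an integer. The differences $c_j-c_1$ are sums of vectors of the standard seed. So $\langle c_1,e_D\rangle$ is an integer, which proves (c).

If all crossings are positive, the trace is bounded as $s\to\infty$. Lemma 2.2(c) then gives (d). $\square$

### 4.4. Proof of Theorem 1.3

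Part (a) follows from Proposition 3.4(a),(c). For (b), put $C=C_k$, and take a Toda seed for $C$ with chart $V$. We identify the chart reached after each step with $V$, by the pullback defining that step.

**The Toda vectors.** By Propositions 3.1(a) and 3.4(b), $\Sigma_N(\mathbf C)$ contains the vectors
$$c_1,\quad c_2-c_1,\quad\dots,\quad c_r-c_{r-1}.$$
Mutate at these positions from left to right. We claim that after $j$ mutations, $1\le j<r$, the list is
$$c_2-c_1,\ \dots,\ c_j-c_{j-1},\quad -c_j,\quad c_{j+1},\quad c_{j+2}-c_{j+1},\ \dots,\ c_r-c_{r-1}.$$

For $j=1$ this holds because only $c_2-c_1$ has positive bracket with $c_1$. In the displayed list, the only vectors having positive bracket with $c_{j+1}$ are $-c_j$ and $c_{j+2}-c_{j+1}$, and both brackets equal $1$. This proves the claim by induction.

After $r$ mutations the list is
$$c_2-c_1,\quad\dots,\quad c_r-c_{r-1},\quad -c_r,$$
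and $-c_r=e_{\overline C}$. The steps were taken at $c_1,\dots,c_r$. By Proposition 3.2, the chart reached is $\Psi_C^*V$, identified with $V$ by $\Psi_C^*$.

**The other standard vectors.** A vector $e$ with $\langle c_j,e\rangle\ge0$ for all $j$ is unchanged by each step. By Proposition 3.1(d), this applies to all the remaining vectors of the standard seed.

**Curves with $\langle C_i,C\rangle\le0$.** By admissibility, $C$ crosses such a curve positively. By Proposition 3.4(d), its vector is also unchanged. In fact we have proved the following statement.

$(\dagger)$ *If $C$ crosses $D$ positively, then the transport from $V$ to $\Psi_C^*V$ takes $e_D$ to $\Psi_C^*e_D$.*

This holds for every standard chart $V$. To see this, mutate to a Toda seed, apply the statement there, and mutate back along the pullback of the same sequence by the Poisson map $\Psi_C$.

**Curves with $\langle C_i,C\rangle>0$.** Put $D=C_i$ and $D'=\tau_CD$. Then $D'$ crosses $C$ positively, so $\overline C$ crosses $D'$ positively. Apply $(\dagger)$ to the pair $\overline C,D'$, and pull back by $\Psi_C$. By (1.1), the transport
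$$\Psi_C^*V\longrightarrow\Psi_C^*\Psi_{\overline C}^*V=(\tau_C^{-1})^*V$$
takes $\Psi_C^*e_{D'}$ to $(\tau_C^{-1})^*e_{D'}$.

The chart $(\tau_C^{-1})^*V$ is standard, and $(\tau_C^{-1})^*e_{D'}$ represents $\tau_C^{-1}D'=D$ in it. By Proposition 3.4(a), this vector is also the transport of $e_D$ from $V$. Transport is invertible, and it is independent of the path by Lemma 2.2(b). So the transport from $V$ to $\Psi_C^*V$ takes $e_D$ to $\Psi_C^*e_{D'}$.

We have accounted for all vectors. The $2N-1$ mutations turn $\Sigma_N(\mathbf C)$ into $\Psi_C^*\Sigma_N(\mu_k\mathbf C)$, up to relabeling. $\square$

### 4.5. Proof of Theorem 1.4

Replace $\mathcal X_N$ by $\mathcal X_N\times\mathbb R^2$, with new coordinates $\zeta,\theta$ such that $\{\zeta,\theta\}=1$. Put $u=e^\theta$.

Form $\Sigma_N(\mathbf C')$ from a Toda seed for $p$, and adjoin the vector $e_p+\theta$. Perform the $r$ mutations of Section 4.4, now at the vectors $c_j+\theta$.

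Since $p$ is dominant, Proposition 3.4(d) shows that the vectors of the curves of $\mathbf C'$ are unchanged. The standard vectors return as before. So the only vector of the resulting seed that involves $\theta$ is $-c_r-\theta$, under our identification of charts.

Let $m'$ be the vector of the new chart corresponding to $-\zeta$. Its bracket with $-c_r-\theta$ is $1$, and its brackets with all other vectors of the seed are $0$. Since $\langle-\zeta,c_j+\theta\rangle=-1$ for every $j$, formula (4.2) gives
$$z^{m'}=e^{-\zeta}\det(1+ug_p).$$

Pull everything back by $\Phi$. By Theorem 1.3 and induction, $\Phi^*\Sigma_N(\mathbf C')$ is mutation equivalent to $\Sigma$. The mutations between them transport $\Phi^*e_p+\theta$ to a vector $e+\theta$, with $e$ in the chart of $\Sigma$. Lemma 2.1 now gives
$$e^{-\zeta}\,\det(1+ug_p)\circ\Phi=z^m\,F\big((z^{e_i})_i,\;uz^e\big)$$
for a single $F$-polynomial $F$ and some vector $m$.

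Comparing the dependence on $\zeta$, we get $m=-\zeta+a\theta+m_0$, with $m_0$ in the chart of $\Sigma$. The polynomial $F$ has nonnegative coefficients and constant term $1$. Letting $u\to0$ therefore gives $a=0$ and
$$z^{m_0}F\big((z^{e_i})_i,0\big)=1.$$
A positive combination of monomials can be constant only if all its exponents vanish. Hence $m_0=0$, and the theorem follows. $\square$

**Remark 4.1.** Take the empty curve seed and a standard $\Sigma$, so that $e=e_p$. The proof shows that $F=1$ at $u=0$. By [DWZ], $F$ is the generating function of Euler characteristics of the quiver Grassmannians of a nonzero nilpotent representation. The socle of this representation must then be supported at the added vertex, so the monomial $uz^{e_p}$ occurs in $F$. Thus $z^{e_p}$ is the lowest monomial of $\operatorname{tr}g_p$.

**Remark 4.2.** For a standard seed, let $\Lambda$ be the lattice generated by the $[\gamma]$ and by $\frac1N$ times the vectors of the seed. The vectors $c_j$ of a Toda seed lie in $\Lambda$. Each mutation used above changes a vector by an integer multiple of a vector of the corresponding lattice. So, in the chart of a triangulation, all monomials in Theorem 1.4 are Laurent monomials in the $X_i^{1/N}$ and the $\chi(\gamma)$.

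### 4.6. Proof of Theorem 1.5

Let $p$ run from the boundary edge $a$ to the boundary edge $b$. We first embed $S_0$ in a once-punctured surface.

1. Attach a triangulated quadrilateral to $a$ and $b$ along two opposite sides.
2. Attach a triangle to each remaining boundary edge, and glue the free sides of these triangles in pairs, respecting orientations.
3. While there are two distinct vertices, cut out two monogons based at them from the added triangles, and glue their boundaries together. This merges the two vertices.

Extend the triangulation to the resulting once-punctured surface $S$.

A simple closed curve that is nonzero in $H_1(S_0)$ is either nonseparating in $S_0$ or has marked points on both sides. In both cases it is nonseparating in $S$. So $\mathbf C$ is a curve seed on $S$, and the same mutations are admissible.

Close $p$ through the quadrilateral to a simple closed curve $\widehat p$. It is dominant for $\mathbf C'$. It is also nonseparating, because it crosses the edge $a$ exactly once.

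Give weight $1$ to all edges not interior to $S_0$. All the twists composing $\Phi$ take place in $S_0$. By (F2), up to conjugation,
$$g_{\widehat p}\circ\Phi=\rho(x_p)\,H_b\,M\,H_a.$$
Here $H_a$ and $H_b$ are the diagonal matrices of the edges $a,b$, and $M$ is the matrix of the quadrilateral, all normalized to have determinant $1$. The four factors depend on disjoint sets of variables.

The curve makes one left and one right turn in the quadrilateral. So $M$ is totally positive, and each of its minors is a nonzero Laurent polynomial in the $X_i^{1/N}$ with nonnegative coefficients. By the Cauchy–Binet formula,
$$\operatorname{tr}(\Lambda^jg_{\widehat p})\circ\Phi=\sum_{|I|=|J|=j}\det\rho(x_p)_{IJ}\;\det(H_b)_{JJ}\;\det M_{JI}\;\det(H_a)_{II}.$$

By Theorem 1.4 and Remark 4.2, the left side is a Laurent polynomial with nonnegative coefficients. For fixed $j$, distinct pairs $(I,J)$ give distinct monomials $\det(H_b)_{JJ}\det(H_a)_{II}$. Hence each product
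$$\det\rho(x_p)_{IJ}\,\det M_{JI}$$
is a Laurent polynomial with nonnegative coefficients. Setting the variables of $M$ equal to $1$ turns the second factor into a positive constant. This proves the theorem. $\square$
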